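# The Isaacs–Navarro congruences for cyclic blocks without Dade's theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $B$ be a $p$-block with cyclic defect group. Isaacs and Navarro proved that the height zero characters of $B$ and of its Brauer correspondent can be matched so that the $p'$-parts of their degrees agree modulo $p$, up to sign and an explicit factor. Their argument rests on Dade's theory of cyclic blocks. We give a short proof from general block theory, whose main ingredient is a restriction on the modules that lift to an unramified ring. The same construction yields their theorems on field automorphisms and character values.

## 1. Introduction and the main theorem

Let $B$ be a $p$-block of a finite group $G$, with defect group $D$, and let $b$ be its Brauer correspondent in $N=\mathbf N_G(D)$. According to the Alperin–McKay conjecture, $B$ and $b$ have the same number of height zero characters. I. M. Isaacs and G. Navarro [9] proposed a refinement that takes account of degrees modulo $p$. For $k$ prime to $p$, let $M_k(B)$ count the height zero characters $\chi\in\operatorname{Irr}(B)$ with $\chi(1)_{p'}\equiv\pm k \pmod p$. Their Conjecture B is the following statement without the hypothesis on $D$, and their Theorem 2.1 is the cyclic case.

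**(1.1) Theorem.** *Assume that $D$ is cyclic, and put $c=|G:N|_{p'}$. Then $M_{ck}(B)=M_k(b)$ for every integer $k$ prime to $p$.*

The proof in [9] starts from E. C. Dade's determination [3] of the characters of $B$ and their values, and nearly all of the difficulty lies in that citation. The other approaches known to us also pass through the structure theory of cyclic blocks. Our purpose is to do without it. We do not count the simple modules of $B$, and we use no decomposition matrix, Brauer tree or derived equivalence.

The plan is as follows. Induction from $N$ is an isometry on the class functions supported on the elements whose $p$-part generates $D$. The usual exceptional character argument then matches up the characters of $b$ and $B$, apart from the constituents of one generalized character $\Gamma$ of norm at most $p$. The problem is to control the multiplicities in $\Gamma$. The sum of these multiplicities over a Galois orbit is, modulo $p$, either zero or the dimension of the source of a module that lifts to an unramified ring. In Section 2 we show that such a dimension is $\pm1$ modulo $p$. Because the norm of $\Gamma$ is so small, this is enough.

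The proof occupies Sections 2 and 3. The textbook results on which it depends are stated where they are needed. Section 4, which is not needed for Theorem 1.1, derives the other two theorems of [9].

## 2. Lattices

Let $F$ be an algebraic closure of $\mathbb F_p$, let $R$ be its ring of Witt vectors, and let $K$ be the fraction field of $R$. Thus $R$ is a complete discrete valuation ring of characteristic zero, and $R/pR=F$. Modules are finitely generated, and modules over $RG$ are lattices, that is, free over $R$. We use the following facts about vertices, for which see [10] or [11]. Unless a field is specified, they hold over both $F$ and $R$.

**(a)** A module in a block with defect group $D$ is relatively $D$-projective. If an $FG$-module is projective relative to a $p$-subgroup $Q$, then $|G:Q|_p$ divides its dimension.

**(b)** (Green correspondence.) Let $V$ be indecomposable with vertex $D$, and let $H\supseteq\mathbf N_G(D)$. There is an indecomposable $H$-module $U$ with vertex $D$ and the same source such that $U^G=V\oplus V'$ and $V_H=U\oplus U'$. Each indecomposable summand of $V'$ is projective relative to some $D\cap D^g$ with $g\notin H$, and no indecomposable summand of $U'$ has vertex $D$. If $H=\mathbf N_G(D)$ and $V$ lies in a block with defect group $D$, then $U$ lies in its Brauer correspondent.

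**(c)** The Heller translate of a nonprojective indecomposable module, that is, the kernel of its projective cover, is indecomposable with the same vertex. Its source is the Heller translate of the original source.

For a cyclic $p$-group $D=\langle x\rangle$, the indecomposable $FD$-modules are the Jordan blocks $J_m=FD/(x-1)^mFD$, where $1\le m\le |D|$. If $m<|D|$, the Heller translate of $J_m$ is $J_{|D|-m}$.

Our first lemma is classical. Its first assertion belongs to the Diederichsen–Reiner description of lattices for a group of order $p$ (see also [4]), and its second goes back to Minkowski.

**(2.1) Lemma.** *Let $p\ge5$, and let $M$ be a lattice over $R$ for a group $\langle z\rangle$ of order $p$. Then no Jordan block of $z$ on $M/pM$ has size $j$ with $2\le j\le p-2$. If $z$ acts trivially on $M/pM$, then it acts trivially on $M$.*

*Proof.* Let $t$ be the operator $z-1$ on $M$. Expanding $(1+t)^p=1$ gives
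$$t^p=-put,$$
where $u$ is a polynomial in $t$ with constant term $1$. As $t$ is nilpotent modulo $p$, the operator $u$ is invertible.

Suppose that the image of $v\in M$ generates a Jordan block summand of size $j$, where $2\le j\le p-2$. Write $t^jv=pw$. Then $pt^{p-j}w=-putv$, and so $tv\in t^2M$. This is impossible for a generator of a Jordan block summand of size at least $2$.

Finally, if $tM\subseteq p^iM$ with $i\ge1$, then $ptM=t^pM\subseteq p^{ip}M$, whence $tM\subseteq p^{i+1}M$. Thus $tM\subseteq pM$ forces $t=0$. ∎

The next result takes the place of Dade's theory.

**(2.2) Theorem.** *Let $p\ge5$, let $D=\langle x\rangle$ be a cyclic $p$-subgroup of a finite group $G$, and let $L$ be a relatively $D$-projective $RG$-lattice. Suppose that $V=L/pL$ is indecomposable, with vertex $D$ and source $J_m$. Then $m\equiv\pm1\pmod p$.*

*Proof.* We use induction on $|D|$. If $D=1$, then $m=1$. Otherwise put $r=|D|/p$, $z=x^r$, $Z=\langle z\rangle$ and $H=\mathbf N_G(Z)$. Then $H\supseteq \mathbf N_G(D)$, and $D\cap D^g=1$ for $g\notin H$.

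The hypotheses imply that $L$ is indecomposable with vertex $D$. Let $M$ be its Green correspondent for $H$, and put $U=M/pM$. By (b),
$$U^G\cong V\oplus(\text{projective}).$$
A projective summand of $U$ would lift to a summand of $M$, because homomorphisms $M\to FH$ lift to homomorphisms $M\to RH$. Hence every indecomposable summand of $U$ is nonprojective, and so induces to a nonprojective module. It follows that $U$ is indecomposable. Since $U$ is relatively $D$-projective and $V$ is a summand of $U^G$, the module $U$ has vertex $D$ and source $J_m$.

Now $J_m$ is a summand of $U_D$, and $z-1=(x-1)^r$ on $J_m$. If $r<m<(p-1)r$, then $z$ has Jordan blocks of sizes $\lfloor m/r\rfloor$ and $\lceil m/r\rceil$ on $J_m$. One of these sizes lies between $2$ and $p-2$, contrary to Lemma 2.1. Thus $m\le r$ or $|D|-m\le r$.

Replacing $M$ by its Heller translate replaces $U$ by its Heller translate, and $m$ by $|D|-m$. We may therefore assume that $m\le r$. Then the normal subgroup $Z$ of $H$ acts trivially on $J_m$, hence on $(J_m)^H$, and hence on $U$. By Lemma 2.1, it acts trivially on $M$. As a lattice for $H/Z$, the module $M$ is relatively $D/Z$-projective, and its reduction $U$ has vertex $D/Z$ and source $J_m$. The inductive hypothesis completes the proof. ∎

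## 3. Blocks

We return to the notation of Theorem 1.1. If $D=1$, then $B=b$, so assume that $D=\langle x\rangle\ne1$. Put $C=\mathbf C_G(D)$ and
$$X=\{g\in G:\langle g_p\rangle=D\}\subseteq C.$$
We need three standard facts, found in Chapters 5 and 9 of [12].

**(d)** (Extended First Main Theorem.) The blocks of $C$ that induce $B$ form one $N$-orbit. Fix one of them, $\beta$, and let $T$ be its stabilizer in $N$. Then $\beta$ has defect group $D$, the only block of $N$ covering $\beta$ is $b$, and $e=|T:C|$ is prime to $p$.

**(e)** (Central defect groups.) Exactly one character $\theta\in\operatorname{Irr}(\beta)$ has $D$ in its kernel, and it has defect zero in $C/D$. The members of $\operatorname{Irr}(\beta)$ are the distinct characters $\theta_\lambda$, for $\lambda\in\operatorname{Irr}(D)$, where $\theta_\lambda(g)=\lambda(g_p)\theta(g_{p'})$ if $g_p\in D$, and $\theta_\lambda(g)=0$ otherwise.

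**(f)** (Second Main Theorem.) If $\gamma$ is a block of $C$ and $\chi\in\operatorname{Irr}(G)$ does not lie in $\gamma^G$, then the $\gamma$-component of $\chi_C$ vanishes on $X$.

Let $\Omega$ be the subgroup of order $p$ in $\operatorname{Irr}(D)$. As a $p'$-group of automorphisms of $D$, the group $T/C$ is cyclic of order dividing $p-1$. It acts freely on the nonidentity elements of both $\operatorname{Irr}(D)$ and $\operatorname{Irr}(D)/\Omega$.

Put $\eta_\lambda=(\theta_\lambda)^N$ and $f=|N:T|\theta(1)$, so that $f_p=|N:D|_p$. By Clifford theory, $\eta_1=\psi_1+\dots+\psi_e$ is a sum of distinct irreducible characters of degree $f$. For $\lambda\neq1$, the character $\eta_\lambda$ is irreducible of degree $ef$, and $\eta_\lambda=\eta_\mu$ exactly when $\lambda$ and $\mu$ are $T$-conjugate. This accounts for all of $\operatorname{Irr}(b)$. In particular, every character of $b$ has height zero, and
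$$\sum_{\lambda\in\operatorname{Irr}(D)}\eta_\lambda=\sum_{\psi\in\operatorname{Irr}(b)}\frac{\psi(1)}f\,\psi. \tag{1}$$

Let $\mathcal G$ be the group of automorphisms of $\mathbb Q_{|G|}$ that fix all $p'$-roots of unity. It permutes $\operatorname{Irr}(B)$, and it is transitive on the characters of $D$ of any given order. It fixes $\theta$, and so $(\eta_\lambda)^\sigma=\eta_{\lambda^\sigma}$ for $\sigma\in\mathcal G$. By an *orbit sum* we mean the sum of a $\mathcal G$-orbit in $\operatorname{Irr}(B)$.

For a character $\chi$ whose constituents lie in $B$, set
$$\rho(\chi)=\frac{\chi(1)}{|G:N|f}.$$
The denominator has $p$-part $|G:D|_p$. Thus $\rho(\chi)$ is $p$-integral, and an irreducible $\chi$ has height zero exactly when $\rho(\chi)\not\equiv0$. Here and below, congruences are modulo $p$.

**(3.1) Lemma.** *For every $\chi\in\operatorname{Irr}(B)$,*
$$\rho(\chi)\equiv\sum_{\lambda\in\operatorname{Irr}(D)}[\chi,\eta_\lambda^G]. \tag{2}$$
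*Moreover, $\rho(\xi)\equiv0$ or $\pm1$ for every orbit sum $\xi$.*

*Proof.* Let $V$ be an indecomposable $FG$-module in $B$, and let $V_b$ be the $b$-component of $V_N$. We claim that
$$\frac{\dim V}{|G:N|f}\equiv\frac{\dim V_b}{f}\equiv
\begin{cases}m&\text{if $V$ has vertex $D$ and source $J_m$,}\\ 0&\text{if $V$ has a smaller vertex.}\end{cases}\tag{3}$$
In the second case, all indecomposable summands of $V_N$ also have vertices of order less than $|D|$, and (a) applies.

In the first case, let $U$ be the Green correspondent of $V$ for $N$. By (a) and (b), both fractions are congruent to $(\dim U)/f$. Let $I=FN(x-1)$ be the kernel of $FN\to F[N/D]$. Then $U$ is a summand of $(J_m)^N=FN/I^m$. Hence $U_D$ is a sum of copies of $J_m$, and $\dim U=m\dim(U/IU)$. Also, by the Krull–Schmidt theorem, $U\cong P/I^mP$ for some indecomposable projective $FN$-module $P$. Thus $U/IU\cong P/IP$ is an indecomposable projective $F[N/D]$-module whose inflation lies in $b$. The irreducible characters of $b$ with $D$ in their kernel are the $\psi_j$, and these have defect zero in $N/D$. Therefore $\dim(U/IU)=f$, which proves (3).

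Apply (3) to the indecomposable summands of a modular reduction of $\chi$. We obtain
$$\rho(\chi)\equiv\sum_{\psi\in\operatorname{Irr}(b)}[\chi_N,\psi]\,\frac{\psi(1)}f,$$
and (2) follows from (1) and Frobenius reciprocity.

Now regard characters as taking values in an algebraic closure of $K$. The field $K$ contains the $p'$-roots of unity, and the cyclotomic polynomials of $p$-power order are irreducible over it. So the $\mathcal G$-orbits are the Galois conjugacy classes over $K$. All Schur indices over $K$ are $1$, since a complete discretely valued field with algebraically closed residue field has trivial Brauer group [14, Chapter X, §7]. An orbit sum $\xi$ is therefore afforded by a simple $KG$-module $W$.

Following J. G. Thompson [15], choose $w\in W$ and a primitive idempotent $i\in RG$ with $iw\ne0$, and put $L=RGiw$. This lattice spans $W$ and is a quotient of $RGi$. Hence $L/pL$ has a simple head, and so is indecomposable. Since $L$ lies in $B$, it is relatively $D$-projective. For $p\ge5$, Theorem 2.2 and (3) give $\rho(\xi)\equiv0$ or $\pm1$. For $p\le3$, there are no other residues. ∎

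Call $\eta_\lambda-\eta_\mu$ a *basic difference* if $\lambda\Omega=\mu\Omega$.

**(3.2) Theorem.** *There is a linear isometry $\alpha\mapsto\alpha^*$ from $\mathbb Z\operatorname{Irr}(b)$ into $\mathbb Z\operatorname{Irr}(B)$ such that $\alpha^*=\alpha^G$ for every basic difference $\alpha$.*

*Proof.* If $\lambda\Omega=\mu\Omega$, then $\lambda$ and $\mu$ agree on the nongenerators of $D$. Thus $\theta_\lambda-\theta_\mu$ and $\eta_\lambda-\eta_\mu$ vanish off $X$, and in particular at $1$. The set $X$ is $N$-invariant, and $X\cap X^g$ is empty for $g\notin N$. Induction therefore preserves inner products of basic differences [8, Chapter 7]. By (f) and Frobenius reciprocity, it carries them into $\mathbb Z\operatorname{Irr}(B)$.

*Step 1. Exceptional characters.* For each coset $A$ of $\Omega$, consider the set $\{\eta_\lambda:1\ne\lambda\in A\}$, and call it a *family* if it has at least two members. Distinct families are disjoint. A coset $A\ne\Omega$ gives a family of size $p$, while $\Omega$ gives a set $\mathcal S$ of size $s=(p-1)/e$.

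Fix a member $\eta_0$ of a family. As $\eta$ runs over the other members, the generalized characters $(\eta_0-\eta)^G$ have degree $0$, norm $2$ and pairwise inner products $1$. So each is a difference of two irreducible characters, and any two share exactly one signed term. They all share the same term, since none has two terms of the same sign. This is the Brauer–Suzuki argument. It attaches to the members of the family distinct elements $\eta^*\in\pm\operatorname{Irr}(B)$, all of one sign, such that
$$(\eta-\eta')^G=\eta^*-\eta'^*. \tag{4}$$
Call the underlying irreducible characters *exceptional*. Distinct families have disjoint sets of exceptional characters, because orthogonal differences of two irreducible characters have no common constituent.

By (4), the group $\mathcal G$ permutes these sets as it permutes the families. If $\sigma\in\mathcal G$ stabilizes the family of $\eta$, then comparing terms of equal sign in (4) gives
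$$(\eta^*)^\sigma=(\eta^\sigma)^*. \tag{5}$$

*Step 2. The remaining difference.* Fix $1\ne\nu\in\Omega$, and put $\Gamma=(\eta_1-\eta_\nu)^G$. Then $[\Gamma,\Gamma]=e+1\le p$. Since $\Gamma(1)=0$, both positive and negative multiplicities occur in $\Gamma$.

If $\xi$ is an orbit sum, then $[\xi,\eta_\lambda^G]$ depends only on the order of $\lambda$. There are $p-1$ characters $\lambda$ of order $p$, and the number of any higher order is divisible by $p$. Hence (2) gives $\rho(\xi)\equiv[\Gamma,\xi]$, and so by Lemma 3.1,
$$[\Gamma,\xi]\equiv0\ \text{or}\ \pm1. \tag{6}$$

*Step 3. Nonexceptional constituents of $\Gamma$ have multiplicity $\pm1$.* Let $\chi$ be such a constituent, with multiplicity $d$. For $\sigma\in\mathcal G$, the difference $\Gamma^\sigma-\Gamma=(\eta_\nu-\eta_{\nu^\sigma})^G$ is orthogonal to $\chi$. So if $\chi$ has $n$ conjugates under $\mathcal G$, all of them occur in $\Gamma$ with multiplicity $d$. As $\Gamma$ also has a multiplicity of the opposite sign, we have $nd^2<p$. If $|d|\ge2$, then $2\le n|d|<p/2$, contrary to (6).

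*Step 4. Exceptional constituents of $\Gamma$.* For a family of size $p$, the differences (4) are orthogonal to $\Gamma$. Its $p$ exceptional characters therefore occur in $\Gamma$ with equal multiplicities. These are zero, since otherwise they would exhaust the norm of $\Gamma$ and leave no room for the opposite sign.

If $s=1$, there are no other families. By Step 3, $\Gamma$ is then a signed sum of $e+1$ distinct nonexceptional characters. Label its terms $\psi_1^*,\dots,\psi_e^*,-\eta_\nu^*$ in any order.

Suppose that $s\ge2$. For $\eta\in\mathcal S$ different from $\eta_\nu$, we have
$$[\Gamma,\eta^*-\eta_\nu^*]=[\eta_1-\eta_\nu,\eta-\eta_\nu]=1.$$
So there is an integer $a$ such that $[\Gamma,\eta_\nu^*]=a-1$, while $[\Gamma,\eta^*]=a$ for the other members of $\mathcal S$. By (5), the sum of the $\eta^*$ over $\mathcal S$ is an orbit sum up to sign. Its inner product with $\Gamma$ is $sa-1$. Since $\Gamma$ has norm $e+1$ and multiplicities of both signs, $|sa-1|\le e<p/2$. Thus (6) forces $sa-1\in\{0,\pm1\}$.

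It follows that either $a=0$, or $s=2$ and $a=1$. In the latter case, write $\mathcal S=\{\eta_\nu,\eta\}$ and replace $(\eta_\nu^*,\eta^*)$ by $(-\eta^*,-\eta_\nu^*)$. This preserves (4) and (5), and it makes $a=0$. Now $\Gamma+\eta_\nu^*$ has norm $e$ and no exceptional constituent. By Step 3, it is a signed sum of $e$ distinct irreducible characters, and we label its terms $\psi_1^*,\dots,\psi_e^*$.

In every case we have defined orthonormal elements $\psi^*$, for $\psi\in\operatorname{Irr}(b)$, such that $(\eta_1-\eta_\nu)^*=\Gamma$. Together with (4), this proves the theorem. ∎

*Proof of Theorem 1.1.* By Theorem 3.2, the generalized character $\eta_\lambda^G-\eta_\lambda^*$ depends only on the coset $\lambda\Omega$. Each coset has $p$ elements. So for $\chi\in\operatorname{Irr}(B)$, equations (2) and (1) give
$$\rho(\chi)\equiv\sum_\lambda[\chi,\eta_\lambda^*]=\sum_{\psi\in\operatorname{Irr}(b)}\frac{\psi(1)}f\,[\chi,\psi^*].$$
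If $\chi=\epsilon\psi^*$ with $\epsilon=\pm1$, the right side is $\epsilon\psi(1)/f$, which is prime to $p$. If $\chi$ is not of this form, the right side is zero. Thus $\psi\mapsto\chi=\epsilon\psi^*$ is a bijection from $\operatorname{Irr}(b)$, all of whose members have height zero, onto the set of height zero characters of $B$.

For corresponding characters, $\chi(1)/(|G:N|\psi(1))\equiv\epsilon$. In other words,
$$\chi(1)_{p'}\equiv\epsilon\,c\,\psi(1)_{p'}\pmod p,$$
and hence $M_{ck}(B)=M_k(b)$. ∎

Several parts of this argument have close precedents. Exceptional characters are central to Dade's paper [3], and the use of the Green correspondence on a lattice with indecomposable reduction comes from Thompson [15]. Passing to $\mathbf N_G(Z)$, taking a Heller translate and factoring out $Z$ are familiar steps in the module theory of cyclic blocks; see [10, Chapter 11] and [13]. G. Hiss and N. Naehrig [6] used the Brauer tree to classify the indecomposable modules in such blocks that lift to a sufficiently large ring (see also [5]). Theorem 2.2 asks much less, and it is the absence of ramification that permits a direct proof.

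The closest analogue of Theorem 3.2 known to us is the extension of isometries presented by M. Linckelmann in [10, §10.5]. There the equality $|\operatorname{Irr}(B)|=|\operatorname{Irr}(b)|$ is a hypothesis, which for cyclic $D$ is supplied by the structure theory. Congruence (6) is our replacement for that hypothesis.

Finally, M. Broué [2] showed that a perfect isometry yields degree congruences involving a constant. R. Boltje [1] determined this constant up to sign for $p$-permutation equivalences, and X. Huang [7] did so for Morita equivalences with endopermutation source. To reach Theorem 1.1 along those lines, one must first construct an equivalence, as R. Rouquier does in [13].

## 4. Field automorphisms and character values

We keep the notation of Section 3. The bijection constructed there also proves Theorem 3.1 of [9], which is the cyclic case of their Conjecture D.

**(4.1) Theorem.** *Let $\sigma\in\mathcal G$ have $p$-power order, and let $\psi\in\operatorname{Irr}(b)$. Then $\sigma$ fixes $\psi$ if and only if it fixes $\psi^*$. In particular, $B$ and $b$ have the same number of $\sigma$-fixed characters of height zero.*

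*Proof.* Suppose that $\psi$ belongs to a family of size $p$. If $\sigma$ moves this family, it fixes neither $\psi$ nor $\psi^*$. Otherwise (5) applies.

Any other $\psi$ is a constituent of some $\alpha=\eta_1-\eta_\mu$ with $1\ne\mu\in\Omega$. Since $\sigma$ has $p$-power order, it fixes $\mu$, and hence it fixes $\alpha$ and $\alpha^*=\alpha^G$. Each of these has fewer than $p$ constituents of either sign, so $\sigma$ fixes all of their constituents. Thus it fixes both $\psi$ and $\psi^*$. ∎

We can also recover Theorem 2.2 of [9], the consequence of Dade's work from which Isaacs and Navarro start.

**(4.2) Theorem.** *For every $\psi\in\operatorname{Irr}(b)$, the functions $\psi^*$ and $\psi$ agree on $X$. Every member of $\operatorname{Irr}(B)$ has the form $\pm\psi^*$.*

*Proof.* For a generalized character $\varphi$ of $G$ or $N$, let $\varphi_\beta=\sum_\lambda[\varphi_C,\theta_\lambda]\theta_\lambda$ be the $\beta$-component of $\varphi_C$. A combination of the $\theta_\lambda$ whose coefficients are constant on the cosets of $\Omega$ vanishes on $X$, because $\sum_{\mu\in\Omega}\mu$ vanishes on the generators of $D$.

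For every basic difference $\alpha$, we have $[\psi^*,\alpha^G]=[\psi,\alpha]$. Hence $(\psi^*)_\beta-\psi_\beta$ vanishes on $X$. Conjugation gives the same conclusion for each $N$-conjugate of $\beta$. By (d) and (f), the other blocks of $C$ contribute nothing on $X$, and the first assertion follows.

Suppose that $\chi\in\operatorname{Irr}(B)$ is orthogonal to every $\psi^*$. The same reasoning gives $\chi_\beta(x)=0$. Let $1_\beta$ be the block idempotent of $\beta$, and let $y\in\mathbf Z(RG)$ be the sum of the conjugates of $x1_\beta$ over a transversal for $C$ in $G$. The central character of $\chi$ satisfies
$$\omega_\chi(y)=\frac{|G:C|\,\chi_\beta(x)}{\chi(1)}=0.$$
For the height zero character $\chi_1=\pm\psi_1^*$, however, $(\chi_1)_\beta(x)=\pm\theta(1)$. So $\omega_{\chi_1}(y)=\pm|G:C|\theta(1)/\chi_1(1)$ is a unit of $R$. This is impossible, since $\chi$ and $\chi_1$ lie in the same block. ∎
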